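\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\title{TSP in tough graphs -- a sharp bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newcommand{\sav}{\operatorname{sav}}

\begin{document}
\maketitle

\begin{abstract}
We prove that every $2$-connected $t$-tough graph on $n$ vertices, where $t\le 1/2$, has a travelling salesman tour of length at most $(2-t)(n-2)+2$. This follows from a sharp and algorithmic bound for $T$-tours, which also determines the worst tour length of $k$-connected graphs with maximum degree $\Delta$ for all $k\ge2$ and $\Delta\ge 3k-2$.
\end{abstract}

\section{Introduction}

A \emph{travelling salesman tour} (\emph{TSP tour}) of a connected graph is a closed walk through all of its vertices. Finding a shortest one is the \emph{graphic TSP}. For general metrics, the ratio $3/2$ of Christofides \cite{C} was slightly improved by Karlin, Klein, and Oveis Gharan \cite{KKO}. For graphic TSP, Seb\H{o} and Vygen \cite{SV} reached $7/5$, and Gupta, Sohrabi, and Tun\c{c}el \cite{GST} recently reached $89/64$.

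A doubled spanning tree of a graph on $n$ vertices is a tour of length $2n-2$, and much of this progress grew from asking how far connectivity and small degrees push this bound down. M\"omke and Svensson \cite{MS} proved the tight bound $4n/3-2/3$ for $2$-connected subcubic graphs. For simple bridgeless cubic graphs, Candr\'akov\'a and Luko\v{t}ka \cite{CL} obtained the coefficient $1.3$, Dvo\v{r}\'ak, Kr\'al', and Mohar \cite{DKM} obtained $9/7$, and Wigal, Yoo, and Yu \cite{WYY} found the optimal value $5/4$. The coefficient $4/3$ is also known for $3$-connected planar graphs \cite{KO} and for $k$-connected graphs with maximum degree at most $k+1$, where $k\ge3$ \cite{GST}.

All these hypotheses limit the number $\omega(G-S)$ of components left by deleting a vertex set $S$. Following Chv\'atal \cite{Ch}, a graph is \emph{$t$-tough} if $\omega(G-S)\le |S|/t$ whenever $G-S$ is disconnected. Jackson and Wormald \cite{JW} and Hasanvand \cite{H} used conditions of this type to bound the number of visits of a tour to a single vertex. We ask what they say about the length of the tour, with no restriction on degrees.

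For a set $T$ of vertices with $|T|$ even, a \emph{$T$-tour} is a multiset of edges that forms a connected spanning multigraph whose vertices of odd degree are exactly those of $T$. Its length is its number of edges. The case $T=\emptyset$ gives TSP tours, and $|T|=2$ gives spanning walks with prescribed ends. We prove the following.

\begin{theorem}\label{main}
Let $\tau\ge3$ and let $G$ be a connected graph on $n\ge2$ vertices such that
\begin{equation}\label{tough}
\omega(G-S)\le \tau\,(|S|-1)+1\qquad\text{for every nonempty } S\subseteq V(G).
\end{equation}
Then for every $T\subseteq V(G)$ of even size, $G$ has a $T$-tour of length at most
$$
\frac{2\tau}{\tau+1}\,(n-2)+2 .
$$
For every rational $\tau\ge3$, infinitely many graphs satisfying (\ref{tough}) have no shorter TSP tour.
\end{theorem}

Thus the worst case is governed exactly, including the additive constant, by the elementary obstruction that a tour must enter and leave every component of $G-S$. The proof gives a polynomial algorithm that returns either the $T$-tour or a set violating (\ref{tough}). Two consequences are the following.

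\begin{corollary}\label{cortough}
For $0<t\le1/2$, every $2$-connected $t$-tough graph on $n$ vertices has a TSP tour of length at most $(2-t)(n-2)+2$. If $2/t$ is an integer, then the bound is attained infinitely often.
\end{corollary}

\begin{corollary}\label{cordeg}
Let $k\ge2$ and $\Delta\ge3k-2$. Every $k$-connected graph on $n$ vertices with maximum degree at most $\Delta$, or more generally with no induced $K_{1,\Delta+1}$, has a TSP tour of length at most
$$
\frac{2(\Delta-1)}{\Delta+k-2}\,(n-2)+2 .
$$
For all such $k$ and $\Delta$, the bound is attained by infinitely many $k$-connected graphs of maximum degree $\Delta$.
\end{corollary}

For $k=2$ and $\Delta=3$ the last formula is the bound of \cite{MS}, so $2$-connected graphs are now settled for every maximum degree. To our knowledge, the tight bound was not known for any of the pairs $(k,\Delta)$ in Corollary~\ref{cordeg}. It does not follow from the approximation guarantees above: the extremal graphs need tours of length at least $3n/2-1$, so a multiplicative loss of even $4/3$ gives nothing.

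An even circuit satisfies (\ref{tough}) with $\tau=1$, and a spanning walk between two opposite vertices has length at least $3n/2-2$. Hence for $T$-tours the optimal coefficient is $\max\{3/2,\,2\tau/(\tau+1)\}$ for all rational $\tau\ge1$. For closed tours our result is incomplete: when $1\le\tau<3$ it only gives $3n/2-1$. The formula of Theorem~\ref{main} fails for $1\le\tau<2$, because two triangles joined by three long paths of equal length form a $1$-tough graph whose tours have length at least $4n/3-O(1)$. The range $2\le\tau<3$ remains open. We do not improve the bounds for cubic graphs or the approximation ratio of graphic TSP.

The closest earlier work is \cite{SV}. From it, and from its predecessor \cite{CSS}, we take the operations that make short ears pendant, the induction along ears, and the idea of rearranging the pendant ears into a forest. The use of two spanning trees to correct parities is due to Jaeger \cite{J}, and the contraction of subgraphs that can correct any parity follows Catlin \cite{Ca}. The new steps are the choice of the ear decomposition by means of a second forest, which lets the pendant ears form a forest with no ear left over, and the accounting that carries (\ref{tough}) through the contractions without loss.

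In Section~\ref{sec2} we restate the bound in terms of savings and introduce reducible sets. Section~\ref{sec3} builds tours from ear decompositions. In Section~\ref{sec4} we prove the key Lemma~\ref{key}: a $2$-connected graph contains a reducible set or has $T$-tours of length at most $3(n-1)/2$. Section~\ref{sec5} applies this repeatedly and distributes the savings. Section~\ref{sec6} completes the proofs, gives the extremal graphs, and describes the algorithm.

\section{Savings, reductions}\label{sec2}

All graphs are finite and simple. For a vertex set $K$ inducing a connected subgraph $G[K]$, the graph $G/K$ is obtained by identifying the vertices of $K$ and removing loops and repeated edges. A set of vertices is \emph{stable} if it spans no edge. For a stable set $Y$, let $N(Y)$ be the set of vertices with a neighbour in $Y$. While a $T$-tour is being built, a vertex is \emph{wrong} if its current degree is odd and it is not in $T$, or even and it is in $T$. The number of wrong vertices is always even.

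The \emph{saving} $\sav(G)$ of a connected graph on $n$ vertices is the largest integer $s$ such that $G$ has a $T$-tour of length at most $2(n-1)-s$ for every $T$ of even size. The upper bound in Theorem~\ref{main} is equivalent to the next statement.

\begin{theorem}\label{mainsav}
Let $\tau\ge3$ and $\lambda=2/(\tau+1)$. If a connected graph $G$ on $n\ge2$ vertices satisfies (\ref{tough}), then $\sav(G)\ge\lambda(n-2)$.
\end{theorem}

\begin{lemma}\label{contr}
If $G$ and $G[K]$ are connected, then $\sav(G)\ge\sav(G[K])+\sav(G/K)$. Moreover, $\sav(G)\ge0$.
\end{lemma}
\begin{proof}
Given $T$, let $T'$ consist of $T-K$ and, if $|T\cap K|$ is odd, the contracted vertex. Lift a shortest $T'$-tour of $G/K$ to $G$. The set $W$ of wrong vertices lies in $K$, and adding a shortest $W$-tour of $G[K]$ gives a $T$-tour of $G$. The first claim follows since $n-1=(|K|-1)+(|V(G/K)|-1)$. The graphs $K_1$ and $K_2$ have saving $0$, so the second claim follows by contracting edges one at a time.
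\end{proof}

A stable set $X$ is \emph{sparse} if $|N(Y)|>|Y|$ for every nonempty $Y\subseteq X$. We use two known results on hypergraphs, stated for the hyperedges $N(\{x\})$, $x\in X$. The first is due to Lov\'asz \cite{Lo} and the second to Frank, Kir\'aly, and Kriesell \cite{FKK}.

\begin{theorem}\label{hyper}
Let $X$ be a stable set.
\begin{enumerate}
\item If $X$ is sparse, then one can choose two distinct neighbours $a_x,b_x$ of each $x\in X$ so that the pairs $a_xb_x$ are distinct and form a forest.
\item If $|Y|\le2(|N(Y)|-1)$ for every nonempty $Y\subseteq X$, then $X$ can be partitioned into two sparse sets, possibly empty.
\end{enumerate}
\end{theorem}

In a connected graph with at least two vertices, we call a nonempty stable set $D$ \emph{reducible} if it contains two disjoint sparse sets, each of size $|N(D)|-1$. For example, a vertex of degree $1$ forms a reducible set.

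\begin{lemma}\label{split}
In a connected graph with at least two vertices, every stable set either can be partitioned into two sparse sets or contains a reducible set.
\end{lemma}
\begin{proof}
Suppose that there is no such partition, and let $D$ be a minimal subset that has none. By Theorem~\ref{hyper} and minimality, $|D|>2(|N(D)|-1)$. For any $d\in D$, the set $D-d$ has a partition into two sparse sets. Each has size at most $|N(D)|-1$, and together they have at least $2(|N(D)|-1)$ vertices. So both have size $|N(D)|-1$.
\end{proof}

\begin{lemma}\label{reducible}
If $D$ is reducible and $U=N(D)$, then $G[U\cup D]$ is connected and has saving at least $2(|U|-1)$.
\end{lemma}
\begin{proof}
Let $r=|U|-1$, and let $D_1,D_2\subseteq D$ be disjoint sparse sets of size $r$. By Theorem~\ref{hyper}, for each $i\in\{1,2\}$ we can choose pairs $a_db_d$, $d\in D_i$, that form a spanning tree $R_i$ on $U$. Hence $H=G[U\cup D_1\cup D_2]$ and $G[U\cup D]$ are connected. As $H$ has $3r+1$ vertices, Lemma~\ref{contr} shows that it suffices to find a $T$-tour of $H$ of length at most $4r$ for every even $T\subseteq V(H)$.

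By symmetry, assume that $|D_1\cap T|\le|D_2\cap T|$. For each $d\in D_1$ take the edges $da_d$ and $db_d$, and if $d\in T$, take a second copy of $da_d$. This connects $U\cup D_1$. For each $d\in D_2$ take one of two options:
\begin{itemize}
\item if $d\in T$, either $da_d$ or $db_d$;
\item if $d\notin T$, either two copies of $da_d$ or the path $a_ddb_d$.
\end{itemize}
Whichever options are taken, the result is connected, has no wrong vertex outside $U$, and has $4r+|D_1\cap T|-|D_2\cap T|\le4r$ edges. Changing the option at $d$ changes the degree parity at $a_d$ and $b_d$ only. Every even subset of $U$ is the set of odd-degree vertices of some subgraph of the tree $R_2$. Therefore the options can be chosen so that no vertex is wrong.
\end{proof}

\section{Ears and leaves}\label{sec3}

An \emph{ear decomposition} of a graph with \emph{root} $\rho$ is a sequence of subgraphs $P_1,\dots,P_m$, called \emph{ears}, with the following properties. Put $V_0=\{\rho\}$ and $V_i=V_{i-1}\cup V(P_i)$. Each $P_i$ is a path that meets $V_{i-1}$ exactly in its two ends, or a circuit that meets $V_{i-1}$ in exactly one vertex, which serves as both of its ends. The remaining vertices of $P_i$ are its \emph{inner vertices}, and there is at least one. Finally, $V_m$ is the whole vertex set. We do not require the ears to cover all edges.

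An ear is \emph{short} if it has one inner vertex, and \emph{long} otherwise. A set $X\subseteq V(G)-\rho$ is \emph{peripheral} if it is stable and $G-X$ has an ear decomposition with root $\rho$ in which all ears are long.

\begin{lemma}\label{leaves}
Let $G$ be $2$-connected, let $\rho\in V(G)$, and let $R$ be a spanning tree of $G$. Then some set of leaves of $R$ is peripheral.
\end{lemma}
\begin{proof}
We first construct an ear decomposition in which $P_1$ is a circuit, all other ears are paths, every ear has exactly one edge outside $R$, and for each $i$ the graph $R[V_i]$ is a tree contained in $P_1\cup\dots\cup P_i$.

As $G$ is bridgeless, some edge outside $R$ leaves a component of $R-\rho$. Its fundamental circuit passes through $\rho$ and is taken as $P_1$. This ear is long. Suppose that $i\ge1$ and $V_i\ne V(G)$. For $v\in V_i$, let $A_v$ be the set of vertices whose nearest vertex of $V_i$ in $R$ is $v$. Choose $v$ with $A_v\ne\{v\}$. Since $G-v$ is connected, there is an edge $uw$ with $u\in A_v-v$ and $w\in A_{v'}$ for some $v'\ne v$. This edge is not in $R$. Together with the paths of $R$ from $v$ to $u$ and from $w$ to $v'$, it forms $P_{i+1}$.

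The ears cover $R$, and a short ear contains only one edge of $R$. Hence the decomposition has the following property.
\begin{quote}
$(*)$ The inner vertex of each short ear is a leaf of $R$ or an end of another ear.
\end{quote}

Suppose that the inner vertex of some short ear is an end of another ear. Let $P_i=aub$ be the first such short ear, and let $P_j$ be the first ear with end $u$. Let $w$ be the other end of $P_j$. We have $w\ne u$, and since $a\ne b$, we may assume that $a\ne w$. Remove $P_i$ from the sequence and replace $P_j$ by the path $P_j+ua$. The result is an ear decomposition with fewer ears, and the new ear is long. Only $u$ and $b$ can cease to be ends of ears. Neither is now the inner vertex of a short ear; for $b$ this follows from the choice of $i$. Thus $(*)$ is preserved. We repeat this operation as long as possible.

Let $X$ be the set of inner vertices of the remaining short ears. No ear has an end in $X$. So the long ears form an ear decomposition of $G-X$, every vertex of $X$ has a neighbour outside $X$, and by $(*)$ all vertices of $X$ are leaves of $R$. While $X$ contains adjacent vertices $u$ and $u'$, choose neighbours $a$ of $u$ and $a'$ of $u'$ outside $X$, append the long ear $auu'a'$ to this decomposition, and remove $u$ and $u'$ from $X$. The final set $X$ is peripheral.
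\end{proof}

\begin{lemma}\label{tour}
If a connected graph $G$ on $n$ vertices has a sparse peripheral set, then $\sav(G)\ge(n-1)/2$.
\end{lemma}
\begin{proof}
Let $X$ be such a set and fix $T$. We construct a $T$-tour of length at most $3(n-1)/2$. Take an ear decomposition of $G-X$ with long ears. Order $V(G)-X$ by listing the root $\rho$ first and then the inner vertices of the successive ears, each ear being read from one end to the other.

For each $x\in X\cap T$ take one edge incident with $x$. For each $x\in X-T$ take the path $a_xxb_x$, where the pairs $a_xb_x$ form a forest as in Theorem~\ref{hyper}. In each tree of this forest, \emph{mark} all vertices except the earliest one. Exactly $|X-T|$ vertices are marked, $\rho$ is not among them, and each marked vertex is already connected to an earlier vertex.

We now process the ears from the last to the first. Let $P=v_0v_1\dots v_\ell v_{\ell+1}$ be the current ear, and suppose that $f$ of its $\ell\ge2$ inner vertices are marked. We add at most $(3\ell-f)/2$ copies of edges of $P$, so that afterwards every inner vertex is connected to an earlier vertex and is not wrong. Observe that for any prescribed degree parities at the inner vertices, exactly two subsets of $E(P)$ have these parities, and they are complementary.

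Suppose that $f\ge1$. Add the edge $v_{j-1}v_j$ for each unmarked inner vertex $v_j$. Then add the smaller of the two subsets of $E(P)$ that correct the wrong inner vertices. The number of added edges is at most
$$
\ell-f+\frac{\ell+1}{2}\le\frac{3\ell-f}{2}.
$$

Suppose that $f=0$. If no inner vertex is wrong, add all of $P$, which has $\ell+1\le3\ell/2$ edges. Otherwise both correcting subsets are nonempty. Let $J$ be one with $|J|\ge(\ell+1)/2$. Add $J$, and add two copies of every edge of $E(P)-J$ but one. Each inner vertex is then connected to an end of $P$, and the number of added edges is $|J|+2(\ell-|J|)<3\ell/2$.

The ears processed later contain no inner vertex of $P$. So in the end only $\rho$ could be wrong, and it is not, because the number of wrong vertices is even. By induction along the order, every vertex is connected to $\rho$. We have a $T$-tour of length at most
$$
|X\cap T|+2|X-T|+\frac{3(n-1-|X|)-|X-T|}{2}\le\frac{3(n-1)}{2}.\qedhere
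$$
\end{proof}

\section{Finding a suitable spanning tree}\label{sec4}

The set given by Lemma~\ref{leaves} need not be sparse. We show that all minimal obstructions to sparseness lie in one stable set. Unless this set contains a reducible set, it splits into two sparse parts. We then choose the spanning tree so that no vertex of the second part is a leaf.

Let $G$ be a connected graph with at least two vertices and with root $\rho$. A nonempty stable set $Y\subseteq V(G)-\rho$ is \emph{critical} if it is not sparse but all its proper subsets are. A critical set satisfies
\begin{equation}\label{crit}
|N(Y)|=|Y|.
\end{equation}
Indeed, $|N(Y)|\le|Y|$ by definition. The reverse inequality is clear if $|Y|=1$, and otherwise $|N(Y)|\ge|N(Y-y)|\ge|Y|$ for any $y\in Y$.

\begin{lemma}\label{stable}
Every union of critical sets is stable.
\end{lemma}
\begin{proof}
Suppose that an edge joins critical sets $Y_1$ and $Y_2$. The sets $A=Y_1\cap N(Y_2)$ and $B=Y_2\cap N(Y_1)$ are nonempty, and we may assume that $|A|\le|B|$. No vertex of $Y_1-A$ has a neighbour in $Y_2$. Hence $N(Y_1-A)\subseteq N(Y_1)-B$, and by (\ref{crit}),
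$$
|N(Y_1-A)|\le|Y_1|-|B|\le|Y_1-A|.
$$
As $Y_1-A$ is a proper subset of $Y_1$, it is sparse, so it must be empty. Then $|A|=|N(Y_1)|\ge|B|\ge|A|$, which gives $N(Y_1)=B\subseteq Y_2$ and $|A|=|B|$. We may therefore repeat the argument with $Y_1$ and $Y_2$ exchanged, and we get $N(Y_2)\subseteq Y_1$. So no edge leaves $Y_1\cup Y_2$. This is impossible, since $G$ is connected and $\rho\notin Y_1\cup Y_2$.
\end{proof}

\begin{lemma}\label{key}
Let $G$ be a $2$-connected graph on $n$ vertices and let $\rho\in V(G)$. Then $G$ has a reducible set not containing $\rho$, or $\sav(G)\ge(n-1)/2$.
\end{lemma}
\begin{proof}
We maintain a union $D$ of critical sets, starting with $D=\emptyset$. By Lemma~\ref{stable}, $D$ is stable. By Lemma~\ref{split}, either $D$ contains a reducible set and we are done, or $D$ has a partition into sparse sets $D_1$ and $D_2$.

In the latter case choose the pairs $a_db_d$, $d\in D_2$, as in Theorem~\ref{hyper}. The paths $a_ddb_d$ form a subdivision of a forest. Extend it to a spanning tree $R$ of $G$, and let $X$ be a peripheral set of leaves of $R$, given by Lemma~\ref{leaves}. No vertex of $D_2$ is a leaf, so $X\cap D\subseteq D_1$.

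If $X$ is sparse, then Lemma~\ref{tour} finishes the proof. Otherwise $X$ contains a critical set $Y$. Since $X\cap D$ is sparse, $Y\not\subseteq D$. We add $Y$ to $D$ and repeat. The set $D$ grows each time, so there are at most $n$ rounds.
\end{proof}

\section{Performing contractions}\label{sec5}

Let $G$, $\tau$, and $\lambda$ be as in Theorem~\ref{mainsav}. We will use that
$$
\lambda\le1/2\qquad\text{and}\qquad 2-\lambda=\lambda\tau .
$$
Fix $\rho\in V(G)$. We contract $G$ to a single vertex in several steps. The vertices of the current graph $G'$ are called \emph{nodes}. A node $x$ represents a set $V_x$ inducing a connected subgraph of $G$, and the \emph{root node} is the one with $\rho\in V_x$.

Each node $x$ also carries a number $g(x)$, its \emph{gain}, and a nonempty set $U_x\subseteq V_x$ such that
\begin{equation}\label{hubs}
\text{no edge of $G$ joins $V_x-U_x$ to $V(G)-V_x$.}
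\end{equation}
Initially $G'=G$, $U_x=V_x=\{x\}$, and $g(x)=0$.

Suppose that $G'$ has at least two nodes. Choose a block $B$ of $G'$ and a node $b\in V(B)$ such that no node of $B-b$ is the root node or has a neighbour outside $B$. A block farthest from the root node in the block tree has this property. If $B$ is a single edge, then $V(B)-b$ is a reducible set. Otherwise we apply Lemma~\ref{key} to $B$ with root $b$. The nodes of $B-b$ have the same neighbours in $B$ as in $G'$. Thus one of the following steps is available.

\medskip\noindent
\emph{Step 1.} There is a reducible set $D$ of $G'$ that avoids the root node. Let $U=N(D)$. Contract $K=U\cup D$ to a node $z$, and put
$$
U_z=\bigcup_{x\in U}U_x,\qquad g(z)=\sum_{x\in K}g(x)+2(|U|-1).
$$

\noindent
\emph{Step 2.} We have $\sav(B)\ge(|V(B)|-1)/2$. Contract $K=V(B)$ to a node $z$, and put
$$
U_z=U_b,\qquad g(z)=\sum_{x\in K}g(x)+(|K|-1)/2 .
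$$

All edges of $G'$ that leave $K$ start in $U$ in Step 1, and at $b$ in Step 2. Hence both steps preserve (\ref{hubs}). In each step the total gain increases by at most $\sav(G'[K])$; for Step 1 this is Lemma~\ref{reducible}. By Lemma~\ref{contr}, the last remaining node $z$ satisfies
\begin{equation}\label{gain}
\sav(G)\ge g(z).
\end{equation}

It remains to bound the gains. Let $d_x$ be the number of components of $G[V_x-U_x]$, and define the \emph{reserve} of $x$ by
$$
q(x)=\tau(|U_x|-1)-d_x .
$$
The next lemma is the only place where (\ref{tough}) is used.

\begin{lemma}\label{reserve}
Every node $x$ has $q(x)\ge-1$. If $x$ is not the root node, then $q(x)\ge0$.
\end{lemma}
\begin{proof}
By (\ref{hubs}), every component of $G[V_x-U_x]$ is a component of $G-U_x$. If $x$ is not the root node, then the component of $G-U_x$ containing $\rho$ is a further one. Now apply (\ref{tough}) with $S=U_x$.
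\end{proof}

\begin{lemma}\label{invariant}
Every node $x$ satisfies $g(x)\ge\lambda\,\bigl(|V_x|-1+q(x)\bigr)$.
\end{lemma}
\begin{proof}
Initially both sides are $0$. Suppose that $K$ is contracted to $z$ and that the inequality holds for the nodes of $K$. Summing over them gives
\begin{equation}\label{sum}
\sum_{x\in K}g(x)\ge\lambda\Bigl(|V_z|-|K|+\sum_{x\in K}q(x)\Bigr).
\end{equation}

In Step 1, the set $V_z-U_z$ is the union of the sets $V_x-U_x$ for $x\in U$ and the sets $V_x$ for $x\in D$. By (\ref{hubs}) and the stability of $D$, no edge joins two of these sets. So $d_z=\sum_{x\in U}d_x+|D|$, and
$$
q(z)=\sum_{x\in U}q(x)+\tau(|U|-1)-|D| .
$$
The nodes of $D$ have nonnegative reserve by Lemma~\ref{reserve}. Using (\ref{sum}) and $2=\lambda(1+\tau)$, we obtain
\begin{align*}
g(z)&\ge\lambda\Bigl(|V_z|-|U|-|D|+\sum_{x\in U}q(x)+(1+\tau)(|U|-1)\Bigr)\\
&=\lambda\bigl(|V_z|-1+q(z)\bigr).
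\end{align*}

In Step 2, each component of $G[V_b-U_b]$ is also a component of $G[V_z-U_z]$. So $d_z\ge d_b$ and $q(z)\le q(b)$. The nodes of $K-b$ have nonnegative reserve. Using (\ref{sum}) and $\lambda\le1/2$, we obtain
$$
g(z)\ge\lambda\bigl(|V_z|-|K|+q(b)\bigr)+\lambda(|K|-1)\ge\lambda\bigl(|V_z|-1+q(z)\bigr).\qedhere
$$
\end{proof}

\section{Proof and algorithm}\label{sec6}

\begin{proof}[Proof of Theorem~\ref{mainsav}]
Perform the steps of Section~\ref{sec5} until a single node $z$ remains. By (\ref{gain}), Lemma~\ref{invariant}, and Lemma~\ref{reserve},
$$
\sav(G)\ge g(z)\ge\lambda\bigl(n-1+q(z)\bigr)\ge\lambda(n-2).\qedhere
$$
\end{proof}

For sharpness we use a vertex replacement of the kind introduced by Meredith \cite{Me} and iterated by Jackson and Parsons \cite{JP} in their study of longest circuits.

\begin{lemma}\label{extremal}
Let $\Delta>k\ge2$ and $j\ge1$. There is a $k$-connected graph $G_j$ with maximum degree $\Delta$ and with $2+j(\Delta+k-2)$ vertices in which every TSP tour has length at least $2+2j(\Delta-1)$.
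\end{lemma}
\begin{proof}
Let $G_1=K_{k,\Delta}$. Its $\Delta$ vertices of degree $k$ form a stable set, so every TSP tour has length at least $2\Delta$. To obtain $G_{j+1}$, delete a vertex $v$ of degree $k$ from $G_j$ and add a copy $H$ of $K_{k,\Delta-1}$. Join the side of $H$ of size $k$ to the former neighbours of $v$ by a matching. The order grows by $\Delta+k-2$, the maximum degree stays $\Delta$, and the other side of $H$ supplies vertices of degree $k$ for the next step.

A TSP tour of $G_{j+1}$ uses at least $2(\Delta-1)$ edges of $H$, counted with multiplicity, to visit these vertices. Contracting $H$ turns the rest of it into a TSP tour of $G_j$. The bound on the length follows by induction.

Let $S$ be a set of fewer than $k$ vertices of $G_{j+1}$. Both sides of $H$ have at least $k$ vertices, so $H-S$ is connected. If $S$ avoids $H$, then $G_{j+1}-S$ is connected because $G_j-S$ is. Otherwise at most $k-2$ vertices of $S$ lie outside $H$. Then $G_j-v-S$ is connected, and one of the $k$ matching edges avoids $S$ and joins it to $H-S$. So $G_{j+1}$ is $k$-connected.
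\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollaries~\ref{cortough} and~\ref{cordeg}]
The upper bound in Theorem~\ref{main} follows from Theorem~\ref{mainsav}, because $2(n-1)-\lambda(n-2)=\lambda\tau(n-2)+2$.

Let $G$ be $k$-connected with no induced $K_{1,\Delta+1}$, where $\Delta\ge k\ge2$, and suppose that $G-S$ is disconnected. Then $|S|\ge k$. Each component of $G-S$ has at least $k$ neighbours in $S$, and each vertex of $S$ has neighbours in at most $\Delta$ components. Hence
\begin{equation}\label{count}
\omega(G-S)\le\frac{\Delta}{k}\,|S|\le\frac{\Delta-1}{k-1}\,(|S|-1)+1 .
\end{equation}
The second inequality holds because it is an equality for $|S|=k$ and its right side has at least the slope of its left side. So $G$ satisfies (\ref{tough}) with $\tau=(\Delta-1)/(k-1)$. This value is at least $3$ exactly when $\Delta\ge3k-2$, and then Theorem~\ref{main} gives the bound of Corollary~\ref{cordeg}. The graphs of Lemma~\ref{extremal} attain it. Every rational $\tau\ge3$ can be written as $(\Delta-1)/(k-1)$, so they also prove the last assertion of Theorem~\ref{main}.

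Finally, let $G$ be $2$-connected and $t$-tough with $t\le1/2$. If $G-S$ is disconnected, then $|S|\ge2$, and therefore
$$
\omega(G-S)\le|S|/t\le(2/t-1)(|S|-1)+1 .
$$
Theorem~\ref{main} with $\tau=2/t-1$ gives the bound of Corollary~\ref{cortough}. If $\Delta=2/t$ is an integer, then the graphs of Lemma~\ref{extremal} with $k=2$ attain this bound, and they are $t$-tough by the first inequality in (\ref{count}).
\end{proof}

We conclude with the algorithm. Its input is any connected graph $G$ with at least two vertices, an even set $T$, and a rational $\tau\ge3$.

By Hall's theorem, a stable set is sparse if and only if, after any one of its vertices is duplicated, it can be matched into its neighbourhood. So sparseness can be tested in polynomial time. The sparse subsets of a stable set are the independent sets of a matroid (see \cite{FKK}). A partition into two sparse sets can therefore be found, or ruled out, by matroid partition, and the forest of Theorem~\ref{hyper} can be found by matroid intersection \cite{S}. The minimal sets needed in Lemmas~\ref{split} and~\ref{key} are obtained by deleting vertices one at a time. The proof of Lemma~\ref{leaves} is a polynomial procedure, and Lemma~\ref{key} calls it at most $n$ times. Thus each of the at most $n-1$ steps of Section~\ref{sec5} takes polynomial time.

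If some node $x$ violates the conclusion of Lemma~\ref{reserve}, we return the set $U_x$, which violates (\ref{tough}). Otherwise we undo the contractions in reverse order. At each of them we extend the current tour as in Lemma~\ref{contr}, using the construction of Lemma~\ref{reducible} or Lemma~\ref{tour} inside the contracted set. The result is a $T$-tour of length at most $2(n-1)-g(z)$, where $z$ is the last node, and this is within the bound of Theorem~\ref{main}.

\end{document}
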